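# Einstein Contact Metrics with Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a homogeneous Einstein contact metric manifold is Sasakian-Einstein unless it is flat and three-dimensional. This settles the contact Goldberg conjecture for homogeneous spaces in all dimensions. The same conclusion holds for compact toric manifolds.

## 1. Introduction

A contact metric manifold can fail to be Sasakian in two ways: its Reeb field need not be Killing, and its almost CR structure need not be integrable. Apostolov, Drăghici and Moroianu [ADM] formulated the contact analogue of the Goldberg conjecture, according to which a compact Einstein contact metric manifold is Sasakian. Dimension three must be excluded because of the flat torus.

The conjecture is known when one of the two failures is ruled out in advance. Boyer and Galicki [BG] proved it when the Reeb field is Killing. Recently Cappelletti-Montano [CM] proved it when the CR structure is integrable, and he also constructed incomplete counterexamples in every odd dimension at least five. With neither hypothesis, the question has to our knowledge remained open even for homogeneous spaces. These supply many candidates, such as the families on tangent sphere bundles determined by González-Dávila [GD].

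We call $(M,\eta,g)$ *homogeneous* if the group of diffeomorphisms preserving both $\eta$ and $g$ is transitive. All manifolds are connected. Our main result is the following.

**Theorem A:** *A homogeneous Einstein contact metric manifold is either Sasakian-Einstein, or flat and three-dimensional.*

Compactness is not assumed. The main step is an integrability theorem that needs only part of the Einstein equation.

**Theorem B:** *Let $(M,\eta,g)$ be a compact homogeneous contact metric manifold. If the $J$-invariant part of the Ricci tensor on the contact distribution is a multiple of $g$, then the almost CR structure $J$ is integrable.*

The hypothesis makes a certain quadratic expression in the Nijenhuis tensor the $(1,1)$ part of a closed form. On a homogeneous space a closed form depends linearly on the roots. We show that this is incompatible with the signs of the quadratic expression.

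In the last section we treat toric manifolds. The conjecture without any symmetry assumption is not settled here.

## 2. A Closed 2-Form

Let $(M,\eta,g)$ be a contact metric manifold of dimension $2n+1$, with Reeb field $\xi$ and contact distribution $\mathcal D$. Put $\omega=\frac12d\eta$, so that $g=\omega(\cdot,J\cdot)+\eta\otimes\eta$, where $J$ is extended by $J\xi=0$. The tensor $h=\frac12\mathcal L_\xi J$ is symmetric, anticommutes with $J$, and satisfies [Bl]
$$\mathrm{Ric}(\xi,\xi)=2n-|h|^2. \tag{2.1}$$
The structure is K-contact if $h=0$. It is Sasakian if, in addition, $J$ is integrable.

For sections $X,Y,Z$ of $\mathcal D^{1,0}$ define
$$t(X,Y,Z)=d\eta([Y,Z],X).$$
Since $\mathcal D^{1,0}$ is Lagrangian, $t$ is a tensor, and $t=0$ exactly when $J$ is integrable. It is skew in $Y,Z$, and $d(d\eta)=0$ gives
$$t(X,Y,Z)=t(Y,X,Z)-t(Z,X,Y). \tag{2.2}$$
For $e\in\mathcal D^{1,0}$ and a unitary basis $e_1,\dots,e_n$, set
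$$Q(e)=\tfrac12\sum_{i,j}t(e_i,e,e_j)\,\overline{t(e_j,e,e_i)}. \tag{2.3}$$
By (2.2) this equals $\frac12\sum|t(e_i,e,e_j)|^2-\frac14\sum|t(e,e_i,e_j)|^2$. Thus $Q$ is real, may take either sign, and satisfies
$$\sum_kQ(e_k)=\tfrac14\sum_{i,j,k}|t(e_i,e_j,e_k)|^2. \tag{2.4}$$

**Proposition 2.5:** *Suppose that $\mathrm{Ric}(e,\bar e)=\lambda\,g(e,\bar e)$ on $\mathcal D^{1,0}$ for a constant $\lambda$. Then $M$ carries a closed real 2-form $\sigma$, invariant under all automorphisms, such that $-i\sigma(e,\bar e)=Q(e)$ for all $e\in\mathcal D^{1,0}$.*

**Proof:** As in [ADM], we work on the almost Kähler cone. Its metric is $\hat g=dr^2+r^2g$ and its symplectic form is $\Omega=\frac12d(r^2\eta)=\hat g(I\cdot,\cdot)$.

The Ricci form $\varrho$ of the canonical Hermitian connection is closed. We use two standard identities of almost Kähler geometry [AD]:
$$\varrho(X,Y)=\rho^*(X,Y)-\tfrac14\mathrm{tr}(I\,\nabla_XI\,\nabla_YI),\qquad \rho^*-\rho=\tfrac12\nabla^*\nabla\Omega .$$
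Here $\rho^*$ is the $*$-Ricci form, and $\rho$ is the form associated with the $I$-invariant part $\mathrm{Ric}'_{\hat g}$ of the Ricci tensor. Since $\nabla_{IX}I=-I\nabla_XI$ and $I^2=-1$, these give
$$\varrho(X,IX)=\mathrm{Ric}'_{\hat g}(X,X)+\tfrac12\sum_A|(\nabla_{f_A}I)X|^2-\tfrac14|\nabla_XI|^2 \tag{2.6}$$
for a real orthonormal basis $f_A$.

The tensor $a(X,Y,Z)=\hat g((\nabla_XI)Y,Z)$ has type $(3,0)+(0,3)$. For fields of type $(1,0)$, the Koszul formula and $d\Omega=0$ give
$$a(X,Y,Z)=2i\,\hat g(\nabla_XY,Z)=2\Omega([Y,Z],X).$$
So $a$ satisfies (2.2), and along $r=1$ it restricts to $t$ on $\mathcal D^{1,0}$.

Take $X=(e+\bar e)/\sqrt2$, and add $e_0=(\partial_r-i\xi)/\sqrt2$ to the unitary basis. The last two terms of (2.6) then sum to
$$\tfrac12\sum_{i,j=0}^n a(e_i,e,e_j)\,\overline{a(e_j,e,e_i)}.$$
Since $\nabla_{\partial_r}I=0$, we have $a(e_0,\cdot,\cdot)=0$. Every term containing the index $0$ therefore vanishes, and the sum is $Q(e)$.

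Finally, $\mathrm{Ric}_{\hat g}=\mathrm{Ric}_g-2ng$ on $TM$. Hence $\sigma=\varrho|_{r=1}-(\lambda-2n)\omega$ has the required properties. ∎

## 3. Compact Homogeneous Contact Manifolds

In Sections 3–5 we assume the hypotheses of Theorem B. The description of $M$ below goes back to Boothby and Wang [BW]. Describing $J$ by pairs of roots is the method used by Alekseevsky and Spiro [AS] to classify the integrable structures.

Write $M=G/H$, where $G$ is a compact connected group of automorphisms. Choose an invariant inner product on $\mathfrak g$ and extend it complex bilinearly. The pullback of $\eta$ to $G$ is $-2\langle\chi,\cdot\rangle$ for some $\chi\perp\mathfrak h$, so
$$\omega(X,Y)=\langle\chi,[X,Y]\rangle .$$
The contact condition says that the centralizer of $\chi$ is $\mathfrak k=\mathfrak h\oplus\mathbb R\chi$. In particular $[\mathfrak k,\mathfrak k]\subset\mathfrak h$, and $\mathfrak m=\mathfrak k^\perp$ is the contact hyperplane at the base point.

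The subalgebra $[\mathfrak g,\mathfrak g]$ contains $\mathfrak m$ and the semisimple component of $\chi$, on which $\eta$ is nonzero. So it is already transitive, and we may assume that $G$ is semisimple. Moreover, $\chi$ has a nonzero component in every simple ideal, since otherwise that ideal would lie in $\mathfrak h$ and act trivially.

Choose a maximal abelian subalgebra $\mathfrak t$ containing $\chi$. We write $[A,Z]=i\alpha(A)Z$ for $A\in\mathfrak t$ and $Z\in\mathfrak g_\alpha$, and identify roots with vectors in $\mathfrak t$. Choose simple roots for which $\chi$ is dominant.

Call $\alpha(\chi)$ the *level* of $\alpha$, and let $R^+$ be the set of roots of positive level. Then $\mathfrak m_{\mathbb C}=\mathfrak m^+\oplus\mathfrak m^-$, according to the sign of the level. The root spaces are mutually orthogonal for the Hermitian form $(X|Y)=-i\omega(X,\bar Y)$. This form is positive on $\mathfrak m^+$ and negative on $\mathfrak m^-$.

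Let $W\subset\mathfrak m_{\mathbb C}$ correspond to $\mathcal D^{1,0}$. It is a positive $\mathfrak h$-invariant Lagrangian subspace, so
$$W=\{Z+EZ: Z\in\mathfrak m^+\}$$
for an $\mathfrak h$-equivariant map $E:\mathfrak m^+\to\mathfrak m^-$. The bilinear form $\varepsilon(Z,Z')=\omega(Z,EZ')$ is symmetric and $\mathfrak h$-invariant.

**Definition 3.1:** *Two roots $\alpha,\beta\in R^+$, possibly equal, are* paired *if $\varepsilon(\mathfrak g_\alpha,\mathfrak g_\beta)\ne0$.*

Invariance under $\mathfrak t\cap\mathfrak h$ shows that
$$\alpha,\beta\text{ paired}\quad\Longrightarrow\quad\alpha+\beta\text{ is a positive multiple of }\chi. \tag{3.2}$$

Let $\ell$ multiply each root space by its level, and put $b(X,Y,Z)=\langle X,[Y,Z]\rangle$. Computing $t$ with left-invariant fields on $G$ gives
$$t(X,Y,Z)=-2i\,b(\ell X,Y,Z),\qquad X,Y,Z\in W. \tag{3.3}$$
The form $b$ is totally skew. It vanishes on three root vectors unless their roots sum to zero.

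Next consider the form $\sigma$ of Proposition 2.5. Since $H^2(\mathfrak g)=0$, we have $\sigma(X,Y)=\langle\nu,[X,Y]\rangle$ for some $\nu\in\mathfrak g$ commuting with $\mathfrak h$. The $\mathfrak k$-component $\nu_0$ of $\nu$ is central in $\mathfrak k$, so it lies in $\mathfrak t$. The $\mathfrak m$-component involves only roots proportional to $\chi$. Hence $\nu=\nu_0$ unless $\chi$ is proportional to a root.

Put $q(\alpha)=\alpha(\nu_0)/\alpha(\chi)$ for $\alpha\in R^+$. In all cases $[Z,\bar Z]\in\mathfrak t_{\mathbb C}$ for a root vector $Z$, and therefore
$$-i\sigma(Z,\bar Z)=q(\alpha)\,(Z|Z),\qquad Z\in\mathfrak g_{\pm\alpha}. \tag{3.4}$$

Call $S\subset R^+$ *saturated* if it contains every root paired with one of its elements. For such a set let $W_S=\{Z+EZ:Z\in\bigoplus_{\alpha\in S}\mathfrak g_\alpha\}$.

**Lemma 3.5:** *If $S$ is saturated, then $W$ is the orthogonal sum of $W_S$ and $W_{R^+\setminus S}$. The sum of $Q$ over a unitary basis of $W_S$ is $\sum_{\alpha\in S}q(\alpha)$.*

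**Proof:** The space $W_S$ is a positive Lagrangian subspace of $\bigoplus_{\pm\alpha\in S}\mathfrak g_\alpha$. The same holds for the complement of $S$, which proves the first assertion.

The sum of $-i\sigma(e,\bar e)$ over a unitary basis of a positive Lagrangian subspace is the trace of $\sigma$ with respect to $\omega$. It does not depend on the subspace. Replace $W_S$ by $\bigoplus_{\alpha\in S}\mathfrak g_\alpha$ and use (3.4). ∎

## 4. Two Integrability Criteria

Call $S\subset R^+$ *balanced* if $\sum_{\alpha\in S}\alpha/\alpha(\chi)$ is a multiple of $\chi$. Taking the inner product with $\chi$ determines the multiple, and gives
$$\sum_{\alpha\in S}q(\alpha)=\kappa\,|S|,\qquad\kappa=\langle\nu_0,\chi\rangle/|\chi|^2. \tag{4.1}$$

**Proposition 4.2:** *Let $R^+$ be the disjoint union of two nonempty, saturated, balanced sets $S',S''$, and write $W=W'\oplus W''$ accordingly. Suppose that:*

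1. *on arguments taken from $W'\cup W''$, the tensor $t$ vanishes unless exactly one argument lies in $W''$;*
2. *$t(X,e,Y)=-t(Y,e,X)$ for $X,Y\in W'$ and $e\in W''$.*

*Then $t=0$.*

**Proof:** Let $N=\sum|t(X,e,Y)|^2$, where $X,Y$ run over a unitary basis of $W'$ and $e$ over one of $W''$. By (2.3), the sum of $Q$ over the basis of $W''$ is $-N/2$.

By (2.2) and (2), we have
$$t(e,X,Y)=2t(X,e,Y),\qquad t(Y,X,e)=t(X,e,Y).$$
So the sum of $Q$ over the basis of $W'$ is $2N$. Lemma 3.5 and (4.1) now give $\kappa|S''|=-N/2$ and $\kappa|S'|=2N$. Hence $N=0$, and $t=0$. ∎

**Corollary 4.3:** *Suppose that the positive levels belong to $\{c,2c\}$, that paired roots have equal levels, and that the roots of each level form a balanced set. Then $t=0$.*

**Proof:** If only one positive level occurs, no three roots of $\mathfrak m_{\mathbb C}$ sum to zero, and $t=0$.

Otherwise let $S'$ and $S''$ be the roots of levels $c$ and $2c$. Three levels sum to zero only in the pattern $(\pm2c,\mp c,\mp c)$, which gives (1). Denoting components in $\mathfrak m^\pm$ by superscripts, we have
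$$b(\ell X,e,Y)=c\,b(X^+,e^-,Y^+)-c\,b(X^-,e^+,Y^-).$$
This is skew in $X,Y$, which gives (2). ∎

**Proposition 4.4:** *Suppose that $\chi$ is not proportional to a root and that there is exactly one pair $\{\alpha,\beta\}$. Suppose also that one of the following holds:*

- *(i) $\mathfrak g$ is simple, $\alpha$ is the highest root, and $\beta$ is not a simple root;*
- *(ii) $\mathfrak g$ is not simple.*

*Then $t=0$.*

**Proof:** By (3.2), $\alpha\ne\beta$ and $\alpha+\beta$ is not a root. With suitably scaled root vectors, $W$ has the unitary basis
$$e_\alpha=Z_\alpha+Z_{-\beta},\qquad e_\beta=Z_\beta+Z_{-\alpha},\qquad e_\gamma=Z_\gamma\quad(\gamma\text{ unpaired}).$$
A root occurring in $e_\alpha$ and a root occurring in $e_\beta$ sum to $0$ or $\pm(\alpha+\beta)$. None of these is a root. Hence $t$ vanishes on every triple containing both $e_\alpha$ and $e_\beta$.

We first determine the signs of $Q$. By (3.3), the term of $Q(e)$ indexed by $\delta,\delta'\in R^+$ is
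$$2\,b(\ell e_\delta,e,e_{\delta'})\,\overline{b(\ell e_{\delta'},e,e_\delta)}.$$

Let $e=e_\gamma$ with $\gamma$ unpaired. The term is nonnegative if $\delta=\delta'$. It is zero if $\delta,\delta'$ are both unpaired, or if $\{\delta,\delta'\}=\{\alpha,\beta\}$. In the remaining case, say $\delta$ is paired and $\delta'$ is not. Only the negative component of $e_\delta$ contributes. If its level is $-c$ and that of $\delta'$ is $c'$, the term equals $2cc'|b(e_\delta,e_\gamma,e_{\delta'})|^2$. Thus $Q(e_\gamma)\ge0$.

Let $e=e_\alpha$. Terms with an index $\alpha$ vanish because $t(\cdot,e_\alpha,e_\alpha)=0$. Terms with an index $\beta$ vanish by the observation above. The others equal $-2\delta(\chi)\delta'(\chi)|b(e_\delta,e_\alpha,e_{\delta'})|^2$. Thus $Q(e_\alpha)\le0$, and likewise $Q(e_\beta)\le0$.

Here $\nu=\nu_0\in\mathfrak t$, so distinct root spaces are orthogonal for $-i\sigma(X,\bar Y)$. From (3.4) and Lemma 3.5 we obtain
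$$q(\gamma)\ge0\quad(\gamma\text{ unpaired}),\qquad Aq(\alpha)\le Bq(\beta),\qquad q(\alpha)+q(\beta)\le0, \tag{4.5}$$
where $A=(Z_\alpha|Z_\alpha)>0$ and $B=-(Z_{-\beta}|Z_{-\beta})>0$. Simple roots of level zero vanish on $\nu_0$. So every simple root that is not paired is nonnegative on $\nu_0$.

In case (i) no simple root is paired, so $q\ge0$ on $R^+$. Then (4.5) gives $\alpha(\nu_0)=0$. The highest root involves every simple root, so $\nu_0=0$.

In case (ii), (3.2) shows that $\mathfrak g$ has exactly two simple ideals, and that $\alpha$ and $\beta$ are dominant roots of different ideals. If both ideals have rank one, then $R^+=\{\alpha,\beta\}$, and $t=0$ by (2.4) and the signs just found.

Otherwise we may assume that the ideal of $\alpha$ has rank at least two. A dominant root involves every simple root of its ideal. So $\alpha$ is not simple, and $q(\alpha)\ge0$. Now (4.5) gives $q(\beta)\ge0$, and then $q(\alpha)=q(\beta)=0$. In an ideal of rank one this says that the component of $\nu_0$ vanishes. In an ideal of higher rank the same follows as in (i). So again $\nu_0=0$.

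Thus $\sigma=0$ and $Q=0$, and (2.4) gives $t=0$. ∎

## 5. The Proof of Theorem B

We must show that $t=0$. If no roots are paired, then $W=\mathfrak m^+$, and $t=0$ by (3.3). So assume that a pair exists.

If $\mathfrak g$ is not simple, then (3.2) forces the two roots to lie in different ideals and to be positive multiples of the components of $\chi$. The pair is therefore unique, and Proposition 4.4(ii) applies. From now on $\mathfrak g$ is simple.

**Case 1: $\chi$ is a positive multiple of a root $\theta$.**

Rescale the levels to be $\langle\gamma,\theta^\vee\rangle$. The map $\gamma\mapsto-s_\theta\gamma$ preserves levels and acts as $-1$ on $\theta^\perp$. So the roots of each level form a balanced set.

A root is primitive in the root lattice. Hence the sum of two paired roots is an integer multiple of $\theta$, and their levels have the same parity. Unless $\mathfrak g=\mathfrak g_2$ and $\theta$ is short, the positive levels lie in $\{1,2\}$, and Corollary 4.3 applies.

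In the exceptional case $\mathfrak h=\mathfrak{su}(2)$. Levels $1$ and $3$ each carry the standard module $\mathbb C^2$, and level $2$ is the trivial module $\mathfrak g_\theta$. Invariant bilinear forms on $\mathbb C^2$ are skew, whereas $\varepsilon$ is symmetric. So level $1$ can be paired only with level $3$.

Take $S''=\{\theta\}$, and let $S'$ consist of the remaining roots of $R^+$. Then $W'=W_1\oplus W_3$, where:

- vectors in $W_1$ have components of levels $1$ and $-3$;
- vectors in $W_3$ have components of levels $3$ and $-1$;
- vectors in $W''$ have components of levels $\pm2$.

Adding levels modulo $4$ gives condition (1) of Proposition 4.2. It also shows that, for $e\in W''$, the form $t(X,e,Y)$ vanishes when one of $X,Y$ lies in $W_1$ and the other in $W_3$. On each of $W_1$ and $W_3$ it is an invariant bilinear form on $\mathbb C^2$, and hence skew. So condition (2) holds as well, and $t=0$.

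**Case 2: $\chi$ is not proportional to a root.**

Normalize the long roots to have square length $2$. Let $\{\alpha,\beta\}$ be a pair and put $v=\alpha+\beta$. Then $\alpha\ne\beta$. Also $\langle\alpha,\beta\rangle\ge0$, since otherwise $v$ would be a root.

The vector $v$ is primitive in the root lattice. Indeed, if $v=kw$ with $k\ge2$, then $|w|^2<2$. A nonzero lattice vector of such length is a short root, contrary to our assumption on $\chi$. By (3.2), all pairs therefore have the same sum $v$.

In $\mathfrak g_2$, the sum of two roots at a nonobtuse angle is proportional to a root, except for a long and a short root at $30^\circ$.

In the other types, the short roots have square length $1$. Here two roots of equal length at $60^\circ$ cannot be paired. For in that case $\mu=\alpha-\beta$ is a root orthogonal to $\chi$, so its $\mathfrak{sl}_2$ lies in $\mathfrak h_{\mathbb C}$. The space $\mathfrak g_\alpha\oplus\mathfrak g_\beta$ is its standard module, on which the symmetric invariant form $\varepsilon$ vanishes.

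The following possibilities remain. They are distinguished by $|v|^2$, so all pairs are of the same kind.

*(a) The roots are orthogonal and of equal length ($|v|^2=2$ or $4$).*

Rescale the levels to be $\langle\gamma,\alpha^\vee\rangle+\langle\gamma,\beta^\vee\rangle$. This integer is at most $2\sqrt2\,|\gamma|/|\alpha|$, so it is at most $2$ when $|\gamma|\le|\alpha|$. When $\gamma$ is longer than $\alpha$, the level is even and at most $4$, with equality only if $\gamma=v$. As $v$ is not a root, the positive levels lie in $\{1,2\}$. All paired roots have level $2$.

Let $u$ be the sum of the roots of a given level. It is fixed by $-s_\alpha s_\beta$, so it lies in the span of $\alpha$ and $\beta$. It is also fixed by the reflections in roots of level zero, so it is orthogonal to those roots.

By irreducibility, the roots not orthogonal to $\beta$ span $\mathfrak t$. Hence some root $\mu$ is orthogonal to neither $\alpha$ nor $\beta$. Since $|\alpha|=|\beta|$, the numbers $\langle\mu,\alpha\rangle$ and $\langle\mu,\beta\rangle$ have the same absolute value. Replacing $\mu$ by $s_\beta\mu$ if necessary, we may assume that they have opposite signs.

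Then $\mu$ has level zero and is not orthogonal to $\alpha-\beta$. It follows that $u$ is a multiple of $v$. So each level is balanced, and Corollary 4.3 applies.

*(b) The root $\alpha$ is long, $\beta$ is short, and they are orthogonal ($|v|^2=3$).*

The irreducible $\mathfrak k$-modules containing $\mathfrak g_\alpha$ and $\mathfrak g_\beta$ remain irreducible under $\mathfrak h$. Since $\varepsilon$ pairs them nontrivially, they have equal dimension. Up to the Weyl group and scaling, the possibilities in the usual coordinates are:

| Type | $\alpha$ | $\beta$ | Dimensions of the two modules |
|---|---|---|---|
| $B_r$, $r\ge3$ | $\epsilon_1+\epsilon_2$ | $\epsilon_3$ | $3$ and $3(2r-5)$ |
| $C_r$, $r\ge3$ | $2\epsilon_1$ | $\epsilon_2+\epsilon_3$ | $1$ and $3$ |
| $F_4$ | $\epsilon_1+\epsilon_2$ | $\epsilon_3$ | $3$ and $9$ |

Only $B_3$ survives. There $\mathfrak h=\mathfrak{su}(3)$ and $W\cong\mathbb C^3\oplus(\mathbb C^3)^*$. The invariant trilinear forms on this module are spanned by the two determinants. So $t$ is totally skew, and (2.2) forces $t=0$.

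*(c) The root $\alpha$ is long, $\beta$ is short, and the angle is acute ($|v|^2=5$, or type $G_2$).*

Here $\langle\alpha,\beta\rangle=1$ and $\langle\alpha,v\rangle=3$. Every root $\gamma\ne\alpha$ satisfies $\langle\gamma,\alpha\rangle\le1$ and $\langle\gamma,\beta\rangle\le1$. So $\alpha$ is the unique root of maximal level. It is therefore the highest root, and the pair is unique.

Moreover,
$$\beta=(\alpha-\beta)+(2\beta-\alpha)$$
is a sum of two roots. Their inner products with $v$ are $2-|\beta|^2$ and $2|\beta|^2-1$, and both are positive. Thus $\beta$ is not simple, and Proposition 4.4(i) applies.

This exhausts the cases. ∎

**Remark 5.1:** The conclusion of Theorem B cannot be strengthened to "Sasakian". The unit tangent bundle of a round sphere of curvature different from $1$ satisfies the hypotheses and is not K-contact [Bl].

## 6. The Proof of Theorem A

Let $(M^{2n+1},\eta,g)$ be homogeneous with $\mathrm{Ric}=\lambda g$.

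If $n=1$, then $g$ has constant curvature. Blair and Sharma [BS] proved that this curvature is $0$ or $1$. In the second case $h=0$ by (2.1), and a K-contact 3-manifold is Sasakian. We may therefore assume $n\ge2$.

**Suppose $\lambda>0$.** Then $M$ is compact, and its CR structure is integrable by Theorem B. By [CM, Theorem 1.1], a compact Einstein contact metric manifold of dimension at least five with integrable CR structure is Sasakian.

**Suppose $\lambda=0$.** A homogeneous Ricci-flat metric is flat [AK]. By a theorem of Blair [Bl], there are no flat contact metric manifolds of dimension at least five. So this case does not occur.

**Suppose $\lambda<0$.** We use three results on homogeneous Einstein metrics.

1. A homogeneous Einstein manifold with $\lambda<0$ is isometric to a simply connected solvable Lie group with a left-invariant metric (Böhm and Lafuente [BL1, BL2]).
2. Every transitive group of isometries of such a space contains a transitive solvable subgroup (Jablonski [Jab]).
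3. Let $\mathfrak s$ be a solvable Lie algebra with an Einstein inner product and $\lambda<0$. Let $\mathfrak n$ be its nilradical and $\mathfrak a=\mathfrak n^\perp$. Then $\mathfrak a$ is abelian, and for the mean curvature vector $A\in\mathfrak a$ the symmetric part of $\mathrm{ad}\,A|_{\mathfrak n}$ is positive definite (Heber [Heb]; Lauret [Lau, Theorem 4.8 and its proof]).

By (1) and (2), $M$ is simply connected and admits a transitive connected solvable group of automorphisms. Let $\mathfrak r$ be its Lie algebra and $\mathfrak r_o$ an isotropy subalgebra.

The elements of $[\mathfrak r,\mathfrak r]$ are ad-nilpotent, while $\mathfrak r_o$ acts faithfully and skew-symmetrically on $\mathfrak r/\mathfrak r_o$. Hence $\mathfrak r_o\cap[\mathfrak r,\mathfrak r]=0$. Choose a complement $\mathfrak s$ to $\mathfrak r_o$ containing $[\mathfrak r,\mathfrak r]$. It is an ideal, and the corresponding group has an open orbit. This group is therefore transitive, with discrete isotropy. Since $M$ is simply connected, the action is simply transitive.

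Thus $\eta$, $\xi$ and $g$ are left-invariant on a solvable group. Write $\xi=\xi_{\mathfrak a}+\xi_{\mathfrak n}$. With $A$ as in (3),
$$0=d\eta(\xi,A)=g(\xi,[A,\xi])=g(\xi_{\mathfrak n},[A,\xi_{\mathfrak n}]).$$
So $\xi_{\mathfrak n}=0$, and $\eta=g(\xi,\cdot)$ vanishes on $\mathfrak n\supset[\mathfrak s,\mathfrak s]$. This gives $d\eta=0$, a contradiction. ∎

**Corollary 6.1:** *A compact locally homogeneous Einstein contact metric manifold of dimension at least five is Sasakian-Einstein.*

**Proof:** Its universal cover is complete, simply connected and locally homogeneous. It is therefore homogeneous, and Theorem A applies. ∎

## 7. A Remark on Toric Manifolds

The conjecture also holds under maximal abelian symmetry, for simpler reasons.

**Theorem 7.1:** *Let $(M^{2n+1},\eta,g)$ be a compact Einstein contact metric manifold with $n\ge2$. If a torus $T^{n+1}$ acts effectively by automorphisms, then $M$ is Sasakian-Einstein.*

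**Proof:** Bochner's theorem excludes $\lambda<0$.

If $\lambda=0$, the generators of the action are parallel. They span a parallel distribution of rank $n+1$ on which $d\eta$ vanishes. Such a distribution contains $\xi$, so $R(\cdot,\cdot)\xi=0$. By a theorem of Blair [Bl], this condition makes $M$ locally isometric to $\mathbb R^{n+1}\times S^n(4)$. That metric is not Ricci-flat.

So $\lambda>0$, and $\pi_1(M)$ is finite. By Lerman's classification [Ler, Theorem 2.18], a compact toric contact manifold of dimension at least five is one of the following:

- a principal $T^{n+1}$-bundle over $S^n$;
- a product $T^k\times S^{2n+1-k}$ with $k>0$;
- a manifold with a strictly convex polyhedral moment cone.

The first two have infinite fundamental group, so the third case holds.

At a point $x$ over an edge of the cone, the isotropy group has dimension $n$. It acts faithfully on $\mathcal D_x^{1,0}$, so its $n$ weights are linearly independent. No two weights, equal or not, then sum to zero. The invariant symmetric form that $h_x$ defines on $\mathcal D^{1,0}_x$ must therefore vanish, and so $h_x=0$.

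By (2.1), $|h|$ is constant, so $M$ is K-contact. A compact K-contact Einstein manifold is Sasakian by the theorem of Boyer and Galicki [BG]. ∎
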